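\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\Xb}{\overline X}
\newcommand{\gb}{\overline g}
\newcommand{\hh}{\widehat h}
\newcommand{\xh}{\widehat x}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\DeclareMathOperator*{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Renormalized volume as a residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{intro}

Chang, Fang and Graham \cite{CFG} expressed the renormalized volume of an
even-dimensional asymptotically hyperbolic Einstein (AHE) manifold as a
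convergent curvature integral over a compactification. This note derives
their formula from a change between polar and Cartesian coordinates in a
space of one more dimension. It also gives a short proof of their results on
second variation at Einstein metrics.

Let $X^{n+1}$ be the interior of a compact manifold $\Xb$ with boundary $M$.
Let $g_+$ be an AHE metric on $X$, so $\Ric(g_+)=-ng_+$, with smooth conformal
infinity $(M,[g])$. A representative $g$ determines a geodesic defining
function $r$, and by \cite{G1}
\begin{equation}\label{W}
W(\ep):=\Vol_{g_+}(\{r>\ep\})
=\sum_{0\le 2k<n}c_{2k}\ep^{2k-n}+L\log\frac1\ep+V_{g_+}+o(1).
\end{equation}
The constant $V_{g_+}$ is the renormalized volume. For $n$ odd it does not
depend on $g$, and $L=0$. A compactification is a metric $\gb=s^2g_+$ on
$\Xb$, where $s$ is a smooth defining function. It is called totally geodesic
if $M$ is totally geodesic in $(\Xb,\gb)$. We write $v^{(2k)}$ for the
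renormalized volume coefficients, whose definition is recalled in
\S\ref{renormvol}. The following is Theorem 1.1 of \cite{CFG}.

\begin{theorem}\label{main}
Let $n\ge3$ be odd and let $g_+$ be AHE. Every totally geodesic
compactification $\gb$ of $g_+$ satisfies
$$
V_{g_+}=C_{n+1}\int_Xv^{(n+1)}(\gb)\,dv_{\gb},\qquad
C_{n+1}=\frac{2^{n-1}(n+1)\left(\frac{n-1}{2}\right)!^{\,2}}{n!}.
$$
\end{theorem}

For $n=3$ this is a consequence of Anderson's Gauss--Bonnet formula
\cite{An}. The proof in \cite{CFG}, the only one we know of for general $n$,
goes through $Q$-curvature. It uses the global solution of
$-\Delta_{g_+}U=n$ and its relation to $V_{g_+}$ from \cite{FG1}, three lemmas
of \cite{CQY} on the curvature of $e^{2U}g_+$, the holographic formula of
\cite{GJ}, a parity analysis of boundary terms, and the conformal variation
formula of \cite{ISTY,G2}.

The proof below uses none of these. It needs only the facts about normal forms
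that enter into the definitions of the two sides. The coefficient
$v^{(n+1)}(\gb)$ is defined by an Einstein metric in dimension $n+2$ with
conformal infinity $[\gb]=[g_+]$, and one such metric is
$(d\theta^2+g_+)/\sin^2\theta$. When $\gb=r^2g_+$, the substitution
$x=r\sin\theta$, $y=r\cos\theta$ puts this metric in normal form near $M$.
From this we read off, for all small $\ep>0$, the exact identity
\begin{equation}\label{key}
\int_{\{r\ge\ep\}}v^{(n+1)}(r^2g_+)\,dv_{r^2g_+}
=\Res_{\theta=0}\frac{W(\ep/\cos\theta)}{\sin^{n+2}\theta}\,d\theta .
\end{equation}
The divergent terms of \eqref{W} leave no residue, and the constant term gives
$V_{g_+}/C_{n+1}$.

The identity \eqref{key} appears to be new, but its ingredients have a
history. The warped product is the usual Poincar\'e metric of an Einstein
metric \cite{FG2}, and angular coordinates of this kind occur in McKeown's
work on cornered AHE metrics \cite{M}. Proposition~\ref{cyl} localizes
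Graham's proof \cite{G1} that $L$ is conformally invariant. The closest work
in spirit is that of Case, Khaitan, Lin, Tyrrell and Yuan \cite{CKLTY}. They
use the explicit ambient metric of $g_+$, with a parity argument going back to
Albin \cite{Al}, to turn renormalized integrals of certain curvature
invariants of negative weight into convergent integrals.

The other results of \cite{CFG} are independent of Theorem~\ref{main}. They
concern the functionals
$$
\cF_k(g)=\int_Mv_k(g)\,dv_g,\qquad v_k=(-2)^kv^{(2k)},
$$
on a conformal class $\cC$ on a compact connected manifold $M^n$. To treat all
cases together, put
$$
\Phi_k=\frac{\cF_k}{n-2k}\quad(2k\ne n),\qquad
\Phi_{n/2}=(-2)^{n/2}V_{g_+}\quad(n\text{ even}).
$$
In the second case $g_+$ is any AHE metric having $(M,\cC)$ as a component of
its conformal infinity, with representatives fixed on the other components.
Let $\cC_1\subset\cC$ consist of the metrics of unit volume. Theorems 1.2 and
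1.3 of \cite{CFG} amount to the following statement.

\begin{theorem}\label{signs}
Let $n\ge2$ and $1\le k\le n$. Suppose that $g\in\cC_1$ satisfies
$\Ric(g)=2a(n-1)g$ for a constant $a\ne0$. Then $g$ is a critical point of
$\Phi_k|_{\cC_1}$. If $(M,g)$ is not a round sphere, the second variation at
$g$ is definite, with the sign of $a^{k-1}$. On a round sphere it is positive
semidefinite with nullspace of dimension $n+1$.
\end{theorem}

Special cases go back to Viaclovsky \cite{V} and Guo--Li \cite{GL}, and the
case $2k=n$ is also treated in \cite{GMS,J}. In \cite{CFG} the theorem is
deduced from the formula of \cite{ISTY,G2} for the linearization of $v_k$ at
an arbitrary metric. We instead use the Riccati equation to reduce every $k$
to $k=1$, which is the case of scalar curvature. Gong, Kim and Wei \cite{GKW}
use the same component of the Einstein equation to study variations in
transverse traceless directions.

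\section{Renormalized Volume}\label{renormvol}

We begin with the standard facts, for which see \cite[\S\S2--3]{G1} and
\cite[Chapter 4]{FG2}. Let $Y$ be a manifold with boundary $N^m$, and let $u$
be a defining function. Let $G$ be a metric on the interior such that $u^2G$
extends to a smooth metric on $Y$, with $|du|_{u^2G}=1$ on $N$. For each
metric $h$ conformal to $u^2G|_{TN}$ there is a unique defining function $x$
near $N$, called geodesic, with $x^2G|_{TN}=h$ and $|dx|_{x^2G}=1$. The
gradient lines of $x$ define a projection $\pi_h$ onto $N$, and in the
coordinates $(x,\pi_h)$ the metric has the normal form
$$
G=x^{-2}(dx^2+h_x),\qquad h_0=h.
$$
This construction is local along $N$, which need not be compact. The geodesic
defining function of $\hh=e^{2\om}h$ is $\xh=e^\phi x$, where
\begin{equation}\label{eikonal}
2\phi_x+x\left(\phi_x^2+h_x^{ij}\phi_i\phi_j\right)=0,\qquad
\phi|_{x=0}=\om .
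\end{equation}

If $E:=\Ric(G)+mG$ vanishes, then $\pa_xh_x|_{x=0}=0$ and
\begin{equation}\label{vdef}
\frac{dv_{h_x}}{dv_h}=\sum_{0\le2k\le m}v^{(2k)}(h)\,x^{2k}+O(x^{m+1}),
\end{equation}
where the $v^{(2k)}(h)$ are local invariants of $h$ alone. This is their
definition. For $m$ even, \eqref{vdef} holds as soon as $E=O(u^{m-2})$ and
$(u^{2-m}E)|_{TN}$ is trace-free. We then call $G$ a Poincar\'e metric. Every
conformal manifold of even dimension has one.

In the rest of this section $n\ge3$ is odd. On a collar $[0,r_0)\times M$ we
have $g_+=r^{-2}(dr^2+g_r)$, and as in \cite{CFG}, $g_r$ is smooth up to $r=0$
by boundary regularity \cite{CDLS,H}. After shrinking the collar, extend $r$
smoothly to $\Xb$ with $r\ge r_0$ off the collar, and set $\gb_0=r^2g_+$.
Integrating \eqref{vdef} for $g_+$ gives \eqref{W} in the form
\begin{equation}\label{Wsmooth}
W(\ep)=\sum_{k=0}^{(n-1)/2}c_{2k}\ep^{2k-n}+f(\ep),\qquad
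f\in C^\infty([0,r_0)),\quad f(0)=V_{g_+}.
\end{equation}

Suppose that $x^\ell F(x)$ is smooth up to $x=0$ for some integer $\ell$. We
write $\Res F\,dx$ for the coefficient $c$ of $x^{-1}$ in the expansion of
$F$. As in complex analysis, it is unchanged by a substitution $x=ub(u)$ with
$b$ smooth and positive. Indeed, $F\,dx=c\,dx/x+dH$ with $H$ of the same type
as $F$. The form $dH$ has no residue in either variable, and
$dx/x=du/u+d\log b$.

Let $D\subset N$ be a compact domain with smooth boundary. Its
\emph{cylinder} relative to $h$ is the set $\pi_h^{-1}(D)$, cut off at a small
value of $x$. Near $N$ the cylinder is determined by $D$ and the \emph{wall}
$\pi_h^{-1}(\pa D)$, since it is the closed side of the wall that contains
$D$.

\begin{proposition}\label{cyl}
Let $m$ be even, let $G$ be a Poincar\'e metric, and let $Z$ be the cylinder
over $D$ relative to $h$. Given any defining function $u$, define $F(u)$ for
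small $u>0$ by
$\Vol_G(Z\cap\{u_1<u<u_2\})=\int_{u_1}^{u_2}F(u)\,du$. Then
$$
\int_Dv^{(m)}(h)\,dv_h=\Res_{u=0}F(u)\,du .
$$
\end{proposition}

\begin{proof}
Write $dv_G=\mu(x,q)\,dx\,dv_h(q)$, where $q=\pi_h$ and
$\mu=x^{-m-1}dv_{h_x}/dv_h$. By \eqref{vdef}, the residue of $\mu(x,q)\,dx$
for fixed $q$ is $v^{(m)}(h)(q)$. In the coordinates $(u,q)$,
$$
F(u)=\int_D\mu\big(x(u,q),q\big)\,\frac{\pa x}{\pa u}\,dv_h(q).
$$
The integrand is $u^{-m-1}$ times a smooth function of $(u,q)$, so the residue
may be taken under the integral sign. For each $q$ the substitution
$x=x(u,q)$ leaves it unchanged.
\end{proof}

We apply this twice. The first application is the main step.

\begin{proposition}\label{geod}
The identity \eqref{key} holds for $0<\ep<r_0$, and the formula of
Theorem~\ref{main} holds for $\gb_0$.
\end{proposition}

\begin{proof}
On $Y=[0,\pi/2)\times X$ consider
$$
G=\frac{d\theta^2+g_+}{\sin^2\theta}=dt^2+\cosh^2t\;g_+,\qquad
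\cosh t=\frac1{\sin\theta}.
$$
The formula for the Ricci tensor of a warped product gives
$$
\Ric(G)=-(n+1)\,dt^2+\Ric(g_+)-(\cosh^2t+n\sinh^2t)\,g_+=-(n+1)G.
$$
So $G$ is a Poincar\'e metric for the conformal class $[g_+]=[\gb_0]$ on the
open manifold $X=\{\theta=0\}$. Over the collar $0<r<r_0$, put
$x=r\sin\theta$ and $y=r\cos\theta$. Then
$$
G=\frac{r^2d\theta^2+dr^2+g_r}{r^2\sin^2\theta}
=\frac{dx^2+\big(dy^2+g_{\sqrt{x^2+y^2}}\big)}{x^2}.
$$
This is the normal form of $G$ relative to $dy^2+g_y=\gb_0$. Hence the wall
over the boundary of $D=\{r\ge\ep\}$ is $\{y=\ep\}$, and for small $\theta$
the cylinder over $D$ is $\{r\ge\ep/\cos\theta\}$. Since
$dv_G=\sin^{-n-2}\theta\,d\theta\,dv_{g_+}$, Proposition~\ref{cyl} with the
defining function $\theta$ gives \eqref{key}.

Now insert \eqref{Wsmooth} into \eqref{key} and substitute $u=\sin\theta$. The
term with coefficient $c_{2k}$ contributes a multiple of
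$$
\Res_{\theta=0}\frac{\cos^{n-2k}\theta}{\sin^{n+2}\theta}\,d\theta
=\Res_{u=0}\frac{(1-u^2)^{(n-1)/2-k}}{u^{n+2}}\,du .
$$
This vanishes, because the numerator is a polynomial of degree less than
$n+1$. The function $f(\ep/\cos\theta)$ is smooth in $(\ep,\theta)$ up to
$(0,0)$, so its contribution is continuous at $\ep=0$. Letting $\ep\to0$, we
obtain
$$
\int_Xv^{(n+1)}(\gb_0)\,dv_{\gb_0}
=V_{g_+}\Res_{u=0}\frac{du}{u^{n+2}\sqrt{1-u^2}}
=\frac{V_{g_+}}{2^{n+1}}\binom{n+1}{\frac{n+1}2}
=\frac{V_{g_+}}{C_{n+1}}.
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Form $\gb_0$ from the metric $g$ that $\gb$ induces on $M$. Then
$\gb=e^{2\om}\gb_0$ with $\om|_M=0$. Because $\pa_rg_r|_{r=0}=0$, the second
fundamental form of $M$ for $\gb$ is $\pm(\pa_r\om)g$. Thus $d\om=0$ at every
point of $M$.

Extend $\gb_0$ to a metric $h$, and $\om$ to a smooth function, on an open
$(n+1)$-manifold $N\supset\Xb$. Put $\hh=e^{2\om}h$, and take any Poincar\'e
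metric for $(N,[h])$, written in normal form relative to $h$. We claim that
$h$ and $\hh$ have the same wall over $M$. Differentiating \eqref{eikonal}
along $N$ gives
$$
2(1+x\phi_x)\,\pa_x\phi_l
=-x\left(\phi_j\,\pa_lh_x^{ij}+2h_x^{ij}\phi_{jl}\right)\phi_i,
$$
where subscripts on $\phi$ denote partial derivatives. On a short segment
$[0,x_0]\times\{q\}$, this is a homogeneous linear system of ordinary
differential equations for the $\phi_i$. If $q\in M$, the initial values
$\om_i(q)$ vanish, so the $\phi_i$ vanish on the whole segment. There $d\xh$
is a multiple of $dx$, so the segment is also the gradient line of $\xh$
issuing from $q$. This proves the claim.

The cylinders over $\Xb$ relative to $h$ and $\hh$ therefore agree near $N$.
Proposition~\ref{cyl}, applied to both with the same $u$, gives
$$
\int_Xv^{(n+1)}(\gb)\,dv_{\gb}=\int_Xv^{(n+1)}(\gb_0)\,dv_{\gb_0},
$$
and the right side is $V_{g_+}/C_{n+1}$ by Proposition~\ref{geod}.
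\end{proof}

\section{Second Variation}\label{secondvar}

Now let $n\ge2$ have either parity, and let $g\in\cC$ satisfy
$\Ric(g)=2a(n-1)g$ with $a$ constant. The warped product
$$
G=r^{-2}\left(dr^2+(1-ar^2/2)^2g\right)
$$
satisfies $\Ric(G)=-nG$. Given $h\in\cC$, write $G=x^{-2}(dx^2+h_x)$ in normal
form relative to $h$. The family $h_x$ depends smoothly on $h$. It is even in
$x$, by uniqueness of the normal form and the symmetry $r\mapsto-r$. With
$\rho=-x^2/2$, we have
$$
v(\rho):=\frac{dv_{h_x}}{dv_h}\sim\sum_{k\ge0}v_k(h)\rho^k .
$$
For $2k\le n$ this is \eqref{vdef}, and for $2k>n$ it defines $v_k$ on $\cC$,
as in \cite{CFG}. In particular $v_k(g)=\binom nka^k$. Also
$v_1=R/(2(n-1))$, where $R$ is the scalar curvature \cite{G1}.

Write $\delta$ for the derivative at $t=0$ along $e^{2t\om}h$. The first
variation of $\Phi_k$ is
\begin{equation}\label{first}
\delta\Phi_k=\int_Mv_k(h)\,\om\,dv_h .
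\end{equation}
For $2k=n$ this is proved in \cite[\S3]{G1}. For $2k\ne n$ it is due to Chang
and Fang \cite{CF}, and can be seen as follows. By \eqref{eikonal}, the
geodesic defining function of $e^{2t\om}h$ is $x_t=e^{t\om+O(t^2)}x$. Hence,
for fixed small $x_0$,
$$
\pa_t|_{t=0}\Vol_G(\{x_t>\ep,\ x<x_0\})=\ep^{-n}\int_M\om\,dv_{h_\ep}.
$$
The expansion of this volume in $\ep$ depends smoothly on $t$, and its
$\ep^{2k-n}$ coefficient is $(-2)^{-k}\Phi_k(e^{2t\om}h)$. Comparing
coefficients gives \eqref{first}.

\begin{proposition}\label{lin}
At the Einstein metric $g$, for $1\le k\le n$,
$$
\delta v_k=\binom{n-1}{k-1}a^{k-1}\,\delta v_1 .
$$
\end{proposition}

\begin{proof}
Let a prime denote $\pa_\rho$, and set $A=\frac12h_x^{-1}h_x'$, so that
$v'/v=\tr A$. The function $\tau=-\log x$ has unit gradient for $G$, and its
level sets have shape operator $S=I-2\rho A$. Since
$\pa_\tau=-2\rho\,\pa_\rho$, the Riccati equation
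$\pa_\tau\tr S+\tr(S^2)=n$ becomes $\tr A'+\tr(A^2)=0$. In terms of
$w=v^{1/n}$ and the trace-free part $B$ of $A$, this reads
$$
w''=-\tfrac1n\tr(B^2)\,w,\qquad w(0)=1,\quad w'(0)=v_1/n .
$$
For $h=g$ we have $B=0$. So for $h=e^{2t\om}g$, the function $w''$ is $t^2$
times a smooth function. Therefore $v=(1+v_1\rho/n)^n+O(t^2)$ in the same
sense, and $v_k=\binom nk(v_1/n)^k+O(t^2)$. Differentiate at $t=0$, where
$v_1=na$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{signs}]
Let $\gamma_t=e^{2\om_t}g$ be a curve in $\cC_1$ with $\om_0=0$ and
$\dot\om_0=\om$. The volume constraint gives
$\int_M\dot\om_t\,dv_{\gamma_t}=0$. As $v_k(g)$ is constant, \eqref{first}
yields
$$
\pa_t\Phi_k(\gamma_t)
=\int_M\big(v_k(\gamma_t)-v_k(g)\big)\,\dot\om_t\,dv_{\gamma_t}.
$$
This vanishes at $t=0$, and its derivative there is
$\int_M\om\,\delta v_k\,dv_g$. The transformation law of scalar curvature
gives $\delta v_1=-\Delta\om-R\om/(n-1)$, where $\Delta=\nabla^i\nabla_i$. By
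Proposition~\ref{lin},
$$
\pa_t^2|_{t=0}\Phi_k(\gamma_t)
=\binom{n-1}{k-1}a^{k-1}\int_M\left(|\nabla\om|^2-\frac{R}{n-1}\,\om^2\right)dv_g .
$$
If $a<0$, the integral is positive for all $\om\ne0$. If $a>0$, the
Lichnerowicz--Obata theorem \cite{O} states that the first nonzero eigenvalue
of $-\Delta$ is at least $R/(n-1)$. Equality holds only for the round sphere,
where this eigenvalue has multiplicity $n+1$. Since $\int_M\om\,dv_g=0$, the
theorem follows.
\end{proof}

\end{document}
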